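# CONTRACTIBLE OPEN 3-MANIFOLDS WHICH COVER NON-COMPACT 3-MANIFOLDS OF EVERY ASPHERICAL HOMOTOPY TYPE

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Suppose $W$ is a Whitehead manifold, that is, a contractible open 3-manifold other than $\mathbf R^3$. Which manifolds can $W$ cover? Myers [13] and Wright [27] found large classes of $W$ which cover only themselves. Tinsley and Wright [24] showed by counting that some $W$ non-trivially cover non-compact manifolds but cover no compact one. Myers [15] gave the first specific examples, which are infinite cyclic covering spaces. He went on to construct examples all of whose groups of covering translations are free [16], and examples without non-trivial planes for which these groups are all cyclic [18]. In [17] he determined the finitely generated groups which occur for some $W$ without non-trivial planes: they are the free products of infinite cyclic groups and infinite closed surface groups. Perelman's proof of the geometrization conjecture (see [12]) has since shown that no Whitehead manifold covers a compact manifold. Thus every manifold covered by $W$ is open and aspherical, and the remaining problem is to say which such manifolds occur.

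In the constructions just mentioned $W$ is built to fit a given group. We show that a single $W$ serves for all possible groups. *There is a specific Whitehead manifold which covers a manifold homotopy equivalent to any given aspherical open 3-manifold* (Theorem 6.1). Neither orientability nor finite generation of the fundamental group is assumed, so the range of homotopy types cannot be enlarged. There are continuum many such Whitehead manifolds.

We also characterize the manifolds with this behavior. *If $W$ has even one finitely generated group of covering translations which is not a free product of infinite cyclic groups and closed surface groups, then $W$ covers manifolds of every orientable, open, aspherical homotopy type. This happens exactly when $W$ is an unknotted sum of infinitely many copies of one manifold* (Theorem 3.2). For example, if the trefoil group acts on $W$ by covering translations, then so do all other knot groups and the additive group $\mathbf Q$. We do not determine which families of free products arise for the remaining $W$.

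Finally we count the quotients of an arbitrary $W$. *If a Whitehead manifold non-trivially covers $M$, then it covers continuum many manifolds homotopy equivalent to $M$, no two of which have a common finite sheeted covering space* (Theorem 5.1). This applies in particular to the examples of [15], [16], and [18].

Several ingredients come from earlier work. Changing a universal covering space by an end sum in the base appears in [17], and in higher dimensions in [2]. Cutting $W$ along the lifted boundary of a compact core is the method of Lemma 2.1 of [17]. Exotic quotients of $\mathbf R^3$ were constructed by Scott and Tucker [21]. The use of excellent arcs and of embedded knot exteriors to build and distinguish open manifolds follows Myers.

Section 2 collects results on cores and compactifications and proves the uniqueness lemma on which the method rests. Section 3 defines unknotted sums and proves the characterization, assuming a proposition which is proved in Section 4. Section 5 counts quotients, and Section 6 contains the examples.

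## 2. The General Method

Our terminology is that of [8] and [9], and we work in the PL category. Manifolds are connected, but submanifolds need not be. We write $\partial$ and $int$ for the boundary and interior of a manifold, and $Fr$ and $Int$ for the frontier and interior of a subset. The group of isotopy classes of orientation preserving homeomorphisms of $W$ is $\mathcal H(W)$. A 3-manifold $M$ is a **model** for $N$ if there is a homotopy equivalence $M\to N$ which preserves the orientation character.

By Perelman's work every aspherical 3-manifold is $\mathbf P^2$-irreducible, and every closed one is covered by $\mathbf R^3$. Conversely, a $\mathbf P^2$-irreducible 3-manifold which is not closed is aspherical. The fundamental group of an aspherical manifold is torsion free.

We often use the following consequence of the van Kampen and Mayer-Vietoris theorems. Given a locally finite family of disjoint proper planes in the interior of a contractible 3-manifold, each plane separates, and the pieces obtained by cutting along the family are contractible. Hence cutting an aspherical 3-manifold along a two-sided incompressible surface in its interior, with no sphere components, gives aspherical, $\pi_1$-injective pieces.

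A 3-manifold is **almost compact** if it is obtained from a compact 3-manifold by deleting a closed subset of the boundary. A **core** of a 3-manifold is a compact 3-submanifold whose inclusion is a homotopy equivalence.

**Theorem 2.1 (Tucker [25]).** *An aspherical 3-manifold $Y$ is almost compact if and only if, for every compact polyhedron $K\subseteq Y$, each component of $Y-K$ has finitely generated fundamental group.*

**Theorem 2.2.** *Let $Y$ be an aspherical 3-manifold with finitely generated fundamental group and compact, possibly empty, boundary.*

1. *(Scott [20], McCullough [10]) $Y$ has a core containing $\partial Y$.*
2. *(McCullough-Miller-Swarup [11]) If $C$ and $C'$ are cores of $Y$, then some homeomorphism $C\to C'$ is homotopic in $Y$ to the inclusion of $C$.*

The next result was conjectured by Simon [22].

**Theorem 2.3.** *Let $\widehat C$ be a covering space of a compact aspherical 3-manifold $C$. If $\pi_1(\widehat C)$ is finitely generated, then $\widehat C$ is almost compact.*

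*Proof.* For orientable $C$, Theorem 9.2 of [5] states that $int\,\widehat C$ is the interior of a compact manifold. This is due to Long and Reid and rests on [22], [1], and [4]. For the version with boundary see also [7]; we deduce it here. Passing to orientation double covers shows that the condition in Theorem 2.1 holds, for every such $\widehat C$, whenever $K\subseteq int\,\widehat C$.

In general we may assume that $K$ meets a collar $\partial\widehat C\times[0,1]$ in $F\times[0,1]$, where $F$ is a compact surface. Choose a point $x_i$ inside each component of $F$, with distinct images in $C$. Form $K'$ by replacing $F\times[0,1)$ by the arcs $x_i\times[0,1)$. Since $F-\{x_i\}$ deformation retracts to the union of $\partial F$ and a graph, the groups of the components of $\widehat C-K$ are free factors of those of $\widehat C-K'$.

Attach solid tori to $\widehat C$ along small disks about the $x_i$, and to $C$ along the images of these disks. Adding contractible pieces along the other lifts of the disks makes the first manifold a covering space of the second, with finitely generated group. Join each arc of $K'$ to the centerline of its solid torus. This gives a polyhedron in the interior. Up to homotopy its complement is $\widehat C-K'$ with a once punctured torus attached along a meridian of each arc. Each attachment is an amalgamated product over a cyclic group. The factors of such a product are finitely generated if the product is, so Theorem 2.1 applies. □

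A **hub** is an almost compact, contractible 3-manifold whose boundary consists of infinitely many planes. Thus it is the interior of a 3-ball together with infinitely many disjoint open disks in its boundary. Many different groups act on hubs, but there is only one hub.

**Lemma 2.4.** *Let $\Omega$ and $\Omega'$ be oriented hubs, with boundary planes $O_1,O_2,\dots$ and $O_1',O_2',\dots$ listed in any order. There is an orientation preserving homeomorphism $\Omega\to\Omega'$ taking each $O_i$ to $O_i'$.*

*Proof.* Let $B\supseteq\Omega$ and $B'\supseteq\Omega'$ be the balls. Consider pairs $(f,K)$ in which $f:B\to B'$ is an orientation preserving homeomorphism, $K\subseteq\Omega$ is compact, each $K\cap O_i$ is a disk or is empty, and $f(K\cap O_i)\subseteq O_i'$. Such pairs exist with $K$ empty.

Let $L\subseteq\Omega$ be a compact neighborhood of $K$ which also meets each $O_i$ in at most a disk. There is an isotopy of $\partial B'$, fixed near $f(K)\cap\partial B'$, which carries each $f(L\cap O_i)$ into $O_i'$. To get it, shrink each of these finitely many disks towards $f(K\cap O_i)$, or towards a point if that set is empty, and then move the small disks of the second kind through the connected complement of the others. Extend the isotopy over a collar so thin that $f(K)$ is fixed. We obtain a pair $(f',L)$ with $f'=f$ on $K$.

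Apply this step alternately to the homeomorphism and its inverse, using compact sets which exhaust $\Omega$ and $\Omega'$. The maps stabilize on each compact set, as do their inverses, and the limit is the required homeomorphism. □

## 3. The Construction and Main Theorem

**Construction 3.1.** *Let $X_1,X_2,\dots$ be oriented, contractible 3-manifolds, each having one plane as its boundary. Attach them to the boundary planes of an oriented hub, one to each plane, by orientation reversing homeomorphisms. The resulting contractible open 3-manifold is the **unknotted sum** of the $X_i$. If every $X_i$ is a copy of $X$, denote it by $\Sigma(X)$.*

Every orientation preserving homeomorphism of the plane is isotopic to the identity. So by Lemma 2.4 the sum is independent of the hub, the attaching maps, and the order of the summands. We write $-X$ for $X$ with the opposite orientation.

**Theorem 3.2.** *The following conditions on a Whitehead manifold $W$ are equivalent.*

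1. *Some finitely generated group of covering translations of $W$ is not a free product of infinite cyclic groups and closed surface groups.*
2. *$W$ is homeomorphic to $\Sigma(X)$ for some $X$.*
3. *$W$ covers a model for every orientable, aspherical, open 3-manifold.*

*Moreover, $W$ covers a model for every aspherical open 3-manifold, orientable or not, if and only if (2) holds for some $X$ which admits an orientation reversing homeomorphism.*

**Corollary 3.3.** *Let $W$ be a Whitehead manifold. Suppose the group of some orientable, aspherical, open 3-manifold does not embed in $\mathcal H(W)$. Then every finitely generated group of covering translations of $W$ is a free product of infinite cyclic groups and closed surface groups. In particular this is so if every non-trivial torsion free subgroup of $\mathcal H(W)$ has a finite index subgroup with infinite abelianization or with a non-trivial normal abelian subgroup.*

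The last hypothesis is the one from which [15] deduces that $W$ covers no compact manifold. The exceptions in (1) are all necessary. By Theorems 1 and 2 of [17], every finitely generated free product of infinite cyclic groups and infinite closed surface groups acts on a Whitehead manifold for which (1) fails.

*Proof of Theorem 3.2.* Assume (1). By Grushko's theorem the group has a non-trivial, finitely generated, freely indecomposable factor $H$ which is neither cyclic nor a closed surface group. The manifold $W/H$ is open because $W$ is not $\mathbf R^3$. Let $Q$ be a core of it. Then $\partial Q$ is non-empty and has no sphere components. It is incompressible because $H$ is freely indecomposable and not cyclic. Hence the pre-image $\widetilde Q$ of $Q$ is bounded by proper planes, each of which cuts off from it a contractible manifold. By Theorem 2.3, $\widetilde Q$ is almost compact.

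If the group of a component of $\partial Q$ had finite index in $H$, then $Q$ would be an $I$-bundle over a closed surface (Theorem 10.5 of [8]), contrary to the choice of $H$. So the orientation preserving subgroup of $H$ has finitely many orbits of boundary planes, and every orbit is infinite. Thus $\widetilde Q$ is a hub, and $W$ is the unknotted sum of infinitely many copies of each of finitely many manifolds $X_1,\dots,X_k$. Lemma 3.4 below gives (2). If $H$ contains an orientation reversing element, then each $-X_i$ also occurs infinitely often, so the same lemma gives an $X$ with an orientation reversing homeomorphism.

Assume (2), and let $N$ be an aspherical open 3-manifold. If $N$ is contractible, then $W$ itself is a model. Otherwise $\pi_1(N)$ is infinite. Proposition 4.1 provides a model $P$ for $N$ such that $\partial P$ is a plane and the universal covering space $\widetilde P$ is almost compact. Then $\widetilde P$ is a hub. Attach $X$ to $\partial P$ to obtain an open model $M$ for $N$. The universal covering space of $M$ is an unknotted sum of copies of $X$ and $-X$. If $N$ is orientable, we can orient $M$ so that all the summands are copies of $X$. If $X$ admits an orientation reversing homeomorphism, they are all copies of $X$ for any $N$. In either case $\Sigma(X)$ covers $M$.

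Finally, (3) implies (1), as we see by taking $N$ to be the product of a punctured torus and a circle. If $W$ covers a model for the product of a punctured Klein bottle and a circle, we may take $H$ above to be the group of that model. It contains an orientation reversing element, which proves the remaining assertion. □

**Lemma 3.4.** *The unknotted sum of infinitely many copies of each of $X_1,\dots,X_k$ has the form $\Sigma(X)$. If the list consists of pairs of opposite manifolds, then $X$ can be chosen to admit an orientation reversing homeomorphism.*

*Proof.* Let $Z$ be the interior of a ball together with $k+1$ disjoint round open disks in its boundary. Form $X$ by attaching $X_1,\dots,X_k$ to $k$ of these disks. Build $\Sigma(X)$ on the hub which consists of an open halfspace and a row of round open disks in its frontier, realizing the copies of $Z$ as half-balls on these disks. The union of this hub and the copies of $Z$ is again a hub, which proves the first statement. For the second, place the disks symmetrically under a reflection of $Z$ which preserves the unused disk and exchanges the members of each pair. □

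*Proof of Corollary 3.3.* By a theorem of Geoghegan and Mihalik ([6], or Theorem 2.1 of [15]), every orientation preserving group of covering translations of a Whitehead manifold $W$ injects into $\mathcal H(W)$. So (3) fails, and hence so does (1).

For the last statement, let $F$ be free of rank two. Choose injections $j_n:F\to F$ such that the image of $j_n$ lies in the commutator subgroup and in every subgroup of index at most $n$. Their direct limit is the group of a monotone union of orientable genus two handlebodies. It is torsion free and perfect, and has no proper subgroup of finite index. Being a monotone union of non-abelian free groups, it has no non-trivial normal abelian subgroup. Therefore it does not embed in $\mathcal H(W)$. □

## 4. Boundary Planes

**Proposition 4.1.** *Every aspherical open 3-manifold $N$ has a model $P$ such that $\partial P$ is a plane and the universal covering space of $P$ is almost compact.*

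It suffices to find such a model with non-empty boundary, since we can then delete all of the boundary except one open disk. If $G=\pi_1(N)$ is finitely generated, a core will do, by Theorem 2.3. In general we shall take a direct limit of cores of covering spaces of $N$.

A **block** in an aspherical open 3-manifold $Z$ is a compact 3-submanifold, possibly empty or disconnected, whose boundary is incompressible in $Z$ and has no sphere components.

**Lemma 4.2.** *Let $C$ and $C'$ be cores of $Z$, and let $B$ be a block in $Z$ lying in $int\,C\cap int\,C'$. Some homeomorphism $C\to C'$ is the identity on $B$ and is homotopic in $Z$ to the inclusion.*

*Proof.* Let $Y$ be a component of $Z-int\,B$. Cutting the universal covering spaces of $Z$, $C$, and $C'$ along the planes over $\partial B$ shows that $C_Y=C\cap Y$ and $C_Y'=C'\cap Y$ are cores of $Y$. We need a homeomorphism $C_Y\to C_Y'$ homotopic rel $\partial Y$ to the inclusion. If $Y$ is compact, both cores equal $Y$. So assume it is not. Then each core has a boundary component which is not in $\partial Y$.

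Suppose the group of a component $S$ of $\partial Y$ has finite index in $\pi_1(Y)$. By Theorem 10.5 of [8], both cores are products $S\times I$, and $\partial Y=S$. The product structures give the homeomorphism.

Otherwise take $h:C_Y\to C_Y'$ from Theorem 2.2(2). It has a lift $\tilde h:\widetilde C_Y\to\widetilde C_Y'$ commuting with $\pi_1(Y)$. Let $\Pi$ be a plane over a component $S$ of $\partial Y$, with stabilizer $\Lambda$. The manifold $\widetilde C_Y'/\Lambda$ is non-compact and its second homology with $\mathbf Z_2$ coefficients is $\mathbf Z_2$. So it has only one compact boundary component, and hence $\tilde h(\Pi)=\Pi$.

Since $\tilde h$ commutes with $\Lambda$, the map $h|_S$ is isotopic to the identity. The lifted isotopy ends at a central element of $\Lambda$. This element is trivial unless $S$ is a torus or Klein bottle, and in those cases we make it trivial by adding rotations of $S$ to the isotopy. Extending these isotopies over collars, we make $\tilde h$ the identity over $\partial Y$. As $Y$ is aspherical, $h$ is now homotopic rel $\partial Y$ to the inclusion. □

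The next proof uses compression in the manner of Brin and Thickstun [3].

**Lemma 4.3.** *Let $p:\widehat N\to N$ be a covering map. Let $A$ and $B$ be blocks in $N$ and $\widehat N$ such that $A\subseteq p(B)$ and $\partial B$ misses $p^{-1}(A)$. After an isotopy of $\widehat N$ with compact support in $\widehat N-p^{-1}(A)$, the set $p(B)$ lies in the interior of a block in $N$.*

*Proof.* Consider all images $B'$ of $B$ under such isotopies, and all compact 3-submanifolds $A'$ of $N$ with $p(B')\subseteq int\,A'$. Choose a pair minimizing first $\sum(2-\chi(S))^2$, where $S$ runs over the components of $\partial A'$, and then the number of these components.

If a sphere in $A'$ bounded no ball in $A'$, we could add the ball it bounds in $N$. So $A'$ is irreducible. A ball component of $A'$ would miss $p(B')$ and could be discarded. So $\partial A'$ has no sphere components. It has no compressing disk outside $A'$, since we could add a 2-handle.

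Suppose it has a compressing disk $\Delta$ inside $A'$. Since $\partial A$ is incompressible, we may take $\Delta$ disjoint from $A$. The components of $p^{-1}(int\,A'-A)$ are aspherical, hence irreducible. An innermost circle argument therefore gives a compactly supported isotopy in this set which moves the incompressible surface $\partial B'$ off $p^{-1}(\Delta)$. Each disk in $p^{-1}(\Delta)$ has its boundary outside $B'$, so it now misses $B'$. We can then cut $A'$ along $\Delta$, contradicting minimality. Thus $A'$ is a block. □

Call an open embedding $j:V\to V'$ of 3-manifolds **unknotted** if $V-K\to V'-j(K)$ is a homotopy equivalence for every compact $K\subseteq V$. If $j'$ is unknotted, then $j$ is unknotted if and only if $j'j$ is. The inclusion of an open subset $V$ is unknotted if $V$ contains $int\,V'$, or if $V'-V$ is a collar $Fr\,V\times[0,1)$.

*Proof of Proposition 4.1.* **Step 1. The cores.** We construct an exhaustion $\{K_n\}$ of $N$ by compact connected submanifolds, together with blocks $A_n$ in $N$ such that $A_n\subseteq int\,K_n$. Begin with a ball $K_0$ containing the basepoint and with $A_0=\emptyset$.

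Given $K_n$ and $A_n$, let $G_n$ be the image of $\pi_1(K_n)$ in $G$, and let $p_n:N_n\to N$ be the corresponding covering space. Let $\widehat K_n$ be the homeomorphic lift of $K_n$ at the basepoint, and let $\widehat A_n$ be the copy of $A_n$ in it. Let $Z_n$ be the component of
$$N_n-\bigl(p_n^{-1}(A_n)-\widehat A_n\bigr)$$
containing $\widehat K_n$. Its frontier is incompressible and it carries $G_n$. So $Z_n\to N_n$ is a homotopy equivalence.

The components of $Z_n-int\,\widehat A_n$ have finitely generated groups, since these are vertex groups in a finite splitting of $G_n$ over finitely generated groups. Apply Theorem 2.2(1) to them. We get a core $C_n$ of $Z_n$ with $\widehat A_n\subseteq int\,C_n$. Cut $C_n$ along compressing disks missing $\widehat A_n$ until its boundary is incompressible, discard the balls, and remove a thin collar. The result is a block $B_n$ with $\widehat A_n\subseteq int\,B_n$, and $C_n$ is a regular neighborhood of the union of $B_n$ and a finite graph.

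Move $B_n$ and $C_n$ by the isotopy of Lemma 4.3, which preserves $Z_n$. Then $p_n(B_n)$ lies in the interior of a block $A_{n+1}$. Choose $K_{n+1}$ so that its interior contains $A_{n+1}$ and the image of a compact connected set containing $\widehat K_n\cup C_n$. Take these sets large enough to exhaust $N$. Then $G=\bigcup G_n$, and the covering map $q_n:N_n\to N_{n+1}$ satisfies
$$q_n(B_n)\subseteq\widehat A_{n+1}.$$
Let $\widetilde C_n$ be the pre-image of $C_n$ in the universal covering space $\widetilde N$. It is contractible.

**Step 2. Maps between the cores.** Put $\widehat C=q_n^{-1}(C_{n+1})$ and $U=Z_n\cap\widehat C$. Then $B_n\subseteq int\,U$. Since $C_{n+1}\subseteq Z_{n+1}$ and $A_n\subseteq A_{n+1}$, we have
$$C_{n+1}\cap p_{n+1}^{-1}(A_n)=q_n(\widehat A_n)\subseteq int\,C_{n+1}.\tag{$*$}$$
So each plane in $\widetilde N$ over $Fr\,Z_n$ either lies in $int\,\widetilde C_{n+1}$ or misses $\widetilde C_{n+1}$. These planes separate $\widetilde N$. It follows that the pre-image $\widetilde U$ of $U$ is a single component of their complement in $\widetilde C_{n+1}$. Thus $\widetilde U$ is contractible, and $\widetilde C_{n+1}$ is obtained from its closure by attaching contractible manifolds along planes.

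Consequently $U\to Z_n$ is a homotopy equivalence. So is $U-K\to\widehat C-K$ for each compact $K\subseteq U$, because this is true of the pre-images in $\widetilde N$. By Theorem 2.3, $\widehat C$ is almost compact. By Theorem 2.1, so is $U$.

Let $\overline U$ be the compact manifold from which $U$ is obtained. Removing a thin collar from $\overline U$ gives a core of $Z_n$ with $B_n$ in its interior. Lemma 4.2 therefore yields a homeomorphism $h_n:C_n\to\overline U$ which is the identity on $B_n$ and has a lift commuting with $G_n$.

Every component $S$ of $\partial C_{n+1}$ is covered by a component $\widehat S$ of $\partial U$. This is clear if $A_n$ is empty. Otherwise take a path in $C_{n+1}$ from $q_n(\widehat A_n)$ to $S$ which meets the former set only at its initial point. By $(*)$, its lift starting on $\widehat A_n$ stays in $Z_n$. It ends on a component of $\partial\widehat C$, which misses $Fr\,Z_n$ and so lies in $U$.

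Assign to $S$ the component of $\partial C_n$ containing $h_n^{-1}(\widehat S)$. By König's lemma there are components $S_n$ of $\partial C_n$ such that $S_n$ is assigned to $S_{n+1}$ for all $n$. Choose disks $D_n\subseteq S_n$. Change $h_n$ by an isotopy near the boundary so that $h_n(D_n)$ is a lift of $D_{n+1}$. Put
$$C_n^\circ=int\,C_n\cup int\,D_n,\qquad \varphi_n=q_nh_n:C_n^\circ\to C_{n+1}^\circ .$$
The maps $\varphi_n$ are local homeomorphisms with the following properties.

(a) $\varphi_n$ lifts to an unknotted embedding $\widetilde C_n^\circ\to\widetilde C_{n+1}^\circ$ commuting with $G_n$.

(b) $\varphi_n(B_n)\subseteq\widehat A_{n+1}$.

(c) If $a\in\widehat A_n$ and $\varphi_n(x)=\varphi_n(a)$, then $x=a$.

Property (a) holds because the embeddings $\widetilde C_n^\circ\to\widetilde U\to\widetilde C_{n+1}$ and $\widetilde C_{n+1}^\circ\to\widetilde C_{n+1}$ are unknotted. Properties (b) and (c) hold because $h_n$ is the identity on $B_n$ and $Z_n\cap p_n^{-1}(A_n)=\widehat A_n$.

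**Step 3. The limit.** We adjust these maps so that their direct limit is a manifold. Choose a finite graph $\Gamma_n\subseteq C_n^\circ$, meeting $D_n$ in one point, such that $C_n^\circ$ consists of a regular neighborhood of $B_n\cup\Gamma_n$ and an open collar on its frontier. Such a graph is obtained from that of Step 1 by adding a collar arc running to $D_n$.

Let $Q_{n+1}$ be a regular neighborhood in $C_{n+1}^\circ$ of
$$R_{n+1}=\widehat A_{n+1}\cup\varphi_n(\Gamma_n).$$
By (b) there is a regular neighborhood $T_n$ of $B_n\cup\Gamma_n$ with $\varphi_n(T_n)\subseteq Int\,Q_{n+1}$. Put $V_n=Int\,T_n$.

We claim that for $n\ge1$ there is a homeomorphism $f_n$ of $C_n^\circ$, isotopic to the identity, such that $f_n(Q_n)\subseteq V_n$ and $\varphi_nf_n$ is injective on $Q_n$. First push $R_n$ into $V_n$ along the collar, keeping $\widehat A_n$ fixed. The points of $T_n$ which share their image under $\varphi_n$ with another point of $T_n$ form a compact set. By (c) this set misses $\widehat A_n$. The rest of $R_n$ is 1-dimensional, so a small general position move makes $\varphi_n$ injective on $R_n$. It is then injective on a neighborhood of $R_n$. Shrinking $Q_n$ into such a neighborhood, chosen inside $V_n$, proves the claim.

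Let $P$ be the direct limit of
$$Int\,Q_1\xrightarrow{f_1}V_1\xrightarrow{\varphi_1}Int\,Q_2\xrightarrow{f_2}V_2\xrightarrow{\varphi_2}\cdots .$$
The maps $\varphi_nf_n$ are open embeddings. So $P$ is a 3-manifold, and its boundary is non-empty.

The pre-image $\widetilde V_n$ of $V_n$ is contractible and is unknotted in $\widetilde C_n^\circ$. By (a), $f_{n+1}\varphi_n$ lifts to an unknotted embedding $\widetilde V_n\to\widetilde V_{n+1}$ commuting with $G_n$. The monotone union $\widetilde P$ of the $\widetilde V_n$ is contractible, and $G$ acts on it with quotient $P$. Over $Int\,Q_n$ the quotient map is the monotone union of the principal $G_m$-bundles pulled back from $\widetilde V_m\to V_m$, $m\ge n$. Hence it is a regular covering map with group $G$. Each element of $G_n$ has the same effect on the orientations of $\widetilde V_n$ and $\widetilde N$. Thus $P$ is a model for $N$.

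A compact polyhedron $K\subseteq\widetilde P$ lies in some $\widetilde V_n$. By unknottedness,
$$\widetilde P-K\simeq\widetilde V_n-K\simeq\widetilde C_n-K.$$
Since $\widetilde C_n$ is almost compact, Theorem 2.1 shows that $\widetilde P$ is too. □

## 5. The Number of Quotients

**Theorem 5.1.** *Let $W$ be a contractible open 3-manifold. Let $G$ be a non-trivial group of covering translations of $W$ such that $M=W/G$ is non-compact. Then there are continuum many actions of $G$ on $W$ by covering translations such that:*

1. *In each action every $g\in G$ acts by a homeomorphism isotopic to $g$.*
2. *No two of the quotients have homeomorphic finite sheeted covering spaces.*

By (1) all the quotients are models for $M$. Also by (1), the Geoghegan-Mihalik embedding into the mapping class group cannot distinguish them.

**Corollary 5.2.** *A Whitehead manifold covers either only itself or continuum many pairwise non-homeomorphic manifolds.* □

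Choose an exhaustion $\{M_n\}$ of $M$ by compact connected submanifolds such that $M-int\,M_n$ has no compact components and $M_0$ contains an essential loop of $M$. Then every component $S$ of $\partial M_n$ contains an essential loop of $M$. For otherwise $S$ would lift to a closed surface in $W$, which would bound a compact submanifold. But the adjacent components of the pre-images of $M_n$ and $M-int\,M_n$ are non-compact and lie on opposite sides of that surface. In particular $\chi(S)\le0$.

We use Theorem 1.1 of [14]. It implies that a non-empty proper 1-manifold in a compact 3-manifold with no spheres or projective planes in its boundary is homotopic rel boundary to one with **excellent** exterior. Excellent manifolds are $\mathbf P^2$-irreducible, $\partial$-irreducible, anannular, and atoroidal. Those used below have only boundary components of negative Euler characteristic. They are therefore hyperbolic with geodesic boundary [23], and their finite sheeted covering spaces are excellent as well.

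Fix hyperbolic knots $k_1,k_2,\dots$ in $S^3$ with pairwise incommensurable complements. By [19], any hyperbolic two-bridge knots with distinct complements will do. Let $s$ be a non-empty set of positive integers. Choose a sequence $\kappa_0,\kappa_1,\dots$ whose terms are the $k_i$ with $i\in s$, each occurring infinitely often.

**Construction 5.3.** Form $M_n^+$ from $M_n$ by attaching a solid torus along a disk in each boundary component. We extend the inclusion $M_n\subseteq M_{n+1}$ to an embedding $M_n^+\to int\,M_{n+1}^+$ as follows.

For each component $S$ of $\partial M_n$ choose a disk $D_S\subseteq S$ and points $x\in int\,D_S$ and $y\in\partial D_S$. Choose a proper arc $a_S$ in $M_{n+1}^+-int\,M_n$ from $x$ to $y$. We require it to be homotopic rel endpoints to a path in $S$ which, when closed up in $D_S$, is essential in $M$. Let $M_n^*$ be a regular neighborhood of $M_n\cup\bigcup a_S$. By [14] we can choose the arcs to be disjoint and such that each component of
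$$E_n=M_{n+1}^+-int\,M_n^*$$
is excellent.

Take a thin outer collar $S\times[0,1]$ in which $a_S$ is vertical. Put
$$\Delta_S=D_S\times\{1/2\},\qquad\lambda_S=a_S-\bigl(y\times[0,1/2)\bigr).$$
Thus $\lambda_S$ starts on $S$, pierces $\Delta_S$ once, and ends on $\partial\Delta_S$. Call $\lambda_S\cup\partial\Delta_S$ a **lasso**, with **rope** $\lambda_S$ and **disk** $\Delta_S$. The polyhedron $M_n\cup a_S\cup(D_S\times[0,1/2])$ collapses both to $M_n\cup a_S$ and to $M_n\cup\lambda_S\cup\Delta_S$. So we may regard $M_n^*$ as a regular neighborhood of $M_n\cup\bigcup(\lambda_S\cup\Delta_S)$.

Now tie a small local knot of type $\kappa_n$ in each rope, between $S$ and $\Delta_S$. Embed $M_n^+$ in $int\,M_n^*$ by sending its solid tori to thin regular neighborhoods of the lassos. Put $F_n=M_n^*-int\,M_n^+$. Let $M_s$ be the monotone union of the $M_n^+$.

The manifold $M_s$ contains $M=\bigcup M_n$ as an open subset. Each lasso is null-homotopic, so the embedding $M_n^+\to M_{n+1}^+$ is homotopic rel $M_n$ into $M_n$. Hence $M\to M_s$ is a homotopy equivalence. The universal covering space $p:W'\to M_s$ therefore contains $W$ as a $G$-invariant open subset. The point of the construction is that finitely many lifted lassos can be unravelled from one end, like a chain stitch.

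**Lemma 5.4.** *The inclusion $W\to W'$ is isotopic through open embeddings to a homeomorphism $h:W\to W'$.*

*Proof.* We first show that for compact sets $J\subseteq W$ and $K\subseteq W'$ there is an isotopy of $W'$, fixed on $J$, which carries $K$ into $W$. Choose $n$ with $J\subseteq p^{-1}(M_n)$ and $K\subseteq p^{-1}(M_n^+)$. Then $K$ lies in the union of $p^{-1}(M_n)$ and the regular neighborhoods of finitely many lifted lassos. These neighborhoods can be shrunk. So it is enough to move those lassos into $W$, keeping $p^{-1}(M_n)$ fixed.

The interior of the disk of a lifted lasso $\ell$ meets exactly one lifted lasso of this stage, which we call the successor of $\ell$. By the choice of $a_S$, it is $g\ell$ for some $g\ne1$. The iterated successors of $\ell$ are then the $g^j\ell$, and these are distinct because $g$ has infinite order. We can therefore list our finite set as $\ell_1,\dots,\ell_r$ so that the successor of $\ell_i$ is not among $\ell_i,\dots,\ell_r$.

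The rope and disk of $\ell_1$ form an arc with a disk at its end, disjoint from $\ell_2,\dots,\ell_r$. An isotopy supported near this set and fixed on $p^{-1}(M_n)$ pulls $\ell_1$ into a small neighborhood of its initial point. That neighborhood lies in $W$ and misses the other original ropes and disks. Repeat with $\ell_2,\dots,\ell_r$, always using their original disks. This proves the assertion.

Let $\{K_n\}$ exhaust $W'$. Start with the identity $h_0$ of $W'$ and with $J_0=\emptyset$. Given $h_n$ and a compact $J_n\subseteq W$, let $e$ be the end of an isotopy which fixes $J_n$ and carries $h_n^{-1}(K_{n+1})$ into $W$. Put $h_{n+1}=h_ne^{-1}$. Choose a compact $J_{n+1}\subseteq W$ whose interior contains $J_n$, $h_{n+1}^{-1}(K_{n+1})$, and the $n$th term of an exhaustion of $W$. The $h_n$ stabilize on each compact subset of $W$, and their limit is a homeomorphism $h$ of $W$ onto $W'$. The isotopies stabilize as well, so they can be concatenated. □

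For an orientable open 3-manifold $Y$, define a set $I(Y)$ of positive integers as follows. We put $i\in I(Y)$ if there is a compact $K\subseteq Y$ such that, outside every compact set, there is a compact submanifold $H\subseteq Y-K$ whose interior is a finite volume hyperbolic manifold commensurable with $S^3-k_i$ and whose boundary is incompressible in $Y-K$. This set is a topological invariant of $Y$.

**Lemma 5.5.** *If $Y$ is an orientable finite sheeted covering space of $M_s$, then $I(Y)=s$.*

*Proof.* We first describe the component of $F_n$ corresponding to $S$. Let $S^+$ be the corresponding component of $\partial M_n^+$. The part of $\Delta_S$ outside $int\,M_n^+$ is an annulus $A$. One of its boundary curves is parallel to $\partial\Delta_S$, and the other is a meridian of the rope. These two curves cut $S^+$ into a disk with two holes $R_1$ and a copy $R_2$ of $S$ with one hole. Both have negative Euler characteristic.

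Before the knot is tied, the component is $S^+\times I$ with a thickening of $A$ attached. So it is a solid torus with $R_1\times I$ and $R_2\times I$ attached along four longitudinal annuli, the components of the $\partial R_j\times I$. Tying the knot attaches the exterior of $\kappa_n$ to this solid torus, along an annulus which is meridional in the former and longitudinal in the latter. Thus the component is the exterior of $\kappa_n$ with the $R_j\times I$ attached along four meridional annuli.

These pieces are irreducible. In each of them the attaching annuli and the rest of the boundary are incompressible, and no proper disk meets the annuli in a single spanning arc. The usual innermost circle and outermost arc arguments show that $F_n$ is irreducible and $\partial$-irreducible.

Let $Y_m$ be the pre-image in $Y$ of $M_s-int\,M_m^+$. It consists of finite covers of the $E_n$ and $F_n$, $n\ge m$, glued along incompressible surfaces, so it is irreducible. Call the components of the pre-images of the knot exteriors **knot pieces**. Their boundary tori are $\pi_1$-injective in $Y_0$. Hence $s\subseteq I(Y)$.

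Conversely, let $i\in I(Y)$. For large $m$ there is a manifold $H$ as in the definition such that $H\subseteq int\,Y_m$ and $\partial H$ is incompressible in $Y_m$. The covers of the $E_n$ are anannular and contain no incompressible tori. So we can isotop the tori $\partial H$ off them, into the covers of the $F_n$. If $R$ is a surface with boundary and $\chi(R)<0$, then $R\times I$ contains no incompressible torus, and every incompressible annulus in it with boundary in $\partial R\times I$ is parallel into $\partial R\times I$. A further isotopy therefore puts $\partial H$ in the interiors of the knot pieces.

The complement of these interiors in $Y_m$ has no compact component. Indeed this holds in $M_s-int\,M_m^+$, since each knot exterior has connected boundary. Hence $H$ lies in a knot piece. The tori $\partial H$ are $\partial$-parallel there and $H$ is not a product, so $H$ is homeomorphic to the piece. Thus $i\in s$. □

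*Proof of Theorem 5.1.* For each $s$, let $g\in G$ act on $W$ by $h^{-1}gh$, where $h$ is given by Lemma 5.4. The quotient is $M_s$. Two manifolds with a common finite cover have an orientable one, so Lemma 5.5 gives (2).

The inclusion $W\to W'$ commutes with $G$. So by Lemma 5.4 the homeomorphism $f=g^{-1}h^{-1}gh$ of $W$ is joined to the identity by a path $f_t$ of open embeddings, with $f_0=\mathrm{id}$. We turn this into an ambient isotopy. Let $\{J_n\}$ exhaust $W$. By the isotopy extension theorem there is an ambient isotopy $e_t$, starting at the identity, which agrees with $f_t$ on $J_1$. Then $f$ is isotopic to $e_1^{-1}f$, and this map is joined to the identity by the embeddings $e_t^{-1}f_t$, which fix $J_1$. Repeat with $J_2,J_3,\dots$. The $n$th ambient isotopy fixes $J_{n-1}$ and ends at a map which is the identity on $J_n$. Their concatenation is an isotopy from $f$ to the identity, proving (1). □

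## 6. Specific Examples

**Theorem 6.1.** *There are specific Whitehead manifolds $W$, of continuum many homeomorphism types, with the following properties.*

1. *$W$ covers no compact manifold.*
2. *For every non-contractible aspherical open 3-manifold $N$, the manifold $W$ covers continuum many models for $N$, no two of which have a common finite sheeted covering space.*

*In particular, every group which acts by covering translations on some Whitehead manifold so acts on $W$.*

*Proof.* Let $s$ be any set of positive integers. Let $U_s$ be the monotone union of solid tori $T_1,T_2,\dots$, where $T_n$ is embedded with zero framing as a regular neighborhood of the Whitehead curve in $T_{n+1}$, with a local knot of type $k_n$ tied in that curve if $n\in s$. For empty $s$ this is Whitehead's original manifold [26].

Each $T_n$ is null-homotopic in $T_{n+1}$, so $U_s$ is contractible. If $n\notin s$, then $T_{n+1}-int\,T_n$ is the Whitehead link exterior. If $n\in s$, its torus decomposition consists of the Whitehead link exterior, a composing space, and the exterior of $k_n$. All these manifolds are irreducible and $\partial$-irreducible, and none is a product of a torus and an interval. Hence $\pi_1(U_s-T_1)$ is not finitely generated.

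Let $X_s$ be the exterior of a proper ray in $U_s$. Its boundary is a plane and its interior is homeomorphic to $U_s$. Let $W_s$ be the unknotted sum of infinitely many copies of $X_s$ and infinitely many copies of $-X_s$. Identify $U_s$ with the interior of one summand. By van Kampen's theorem $\pi_1(W_s-T_1)\cong\pi_1(U_s-T_1)$, so $W_s$ is not $\mathbf R^3$. Geometrization gives (1). By Lemma 3.4 and Theorem 3.2, $W_s$ covers a model for every aspherical open $N$. Theorem 5.1 then gives (2).

It remains to count the $W_s$. We claim that the exterior of $k_i$ embeds in $W_s-T_1$ with incompressible boundary if and only if $i\in s$. One direction is clear from the construction. For the other, note that $T_1$ lies in no ball, since its complement has a non-finitely generated group. Thus $W_s-T_1$ is irreducible, and the boundary of such an exterior can be isotoped off the plane which bounds $U_s$. The other side of this plane is simply connected, so the exterior then lies in $U_s$, and hence in some $T_n-int\,T_1$. There it is isotopic to a piece of the torus decomposition. The only hyperbolic pieces with one boundary torus are exteriors of knots $k_j$ with $j\in s$. This proves the claim.

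So $s$ is determined by $W_s$ together with the centerline of $T_1$. A 3-manifold contains only countably many tame knots up to ambient isotopy. Each homeomorphism type therefore occurs for only countably many $s$, and there are continuum many types. □
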